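\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SO}{SO}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theore}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{proposit}{Proposition}
\newtheorem{Rem}{Remark}
\begin{document}

\title{Two-body quantum problem on spheres via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Shchepetilov's theorem on two quantum
particles with a central interaction on the sphere ${\bf S}^{n}$. The
classification of separable states is reduced, for all $n\geqslant2$ at
once, to an elementary lemma on homogeneous polynomials in two
variables. The radial equations and the explicit Coulomb and oscillator
levels are then derived, with their eigenfunctions and multiplicities.

\vskip 10pt
\noindent PACS numbers: 03.65.Fd, 03.65.Ge, 02.40.Ky.\\
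Mathematical Subject Classification: 43A85, 22E70, 81Q05.
\end{abstract}

\section{Introduction}

In 1940 E.~Schr\"odinger found the Coulomb spectrum of one particle on
${\bf S}^{3}$ by factorizing the radial equation \cite{Schr}. A year
later A.F.~Stevenson obtained it from the hypergeometric equation
\cite{Ste}. L.~Infeld and T.E.~Hull developed factorization into a
general method \cite{IH}. In 1979 P.W.~Higgs and H.I.~Leemon treated the
Coulomb and oscillator potentials on spheres algebraically \cite{Higgs}.

For two particles on a sphere the motion of the centre of mass does not
split off, and only special states obey a single radial equation.
A.V.~Shchepetilov found such states for ${\bf S}^{2}$ in 1999
\cite{Sh99} and, with I.E.~Stepanova, for ${\bf S}^{3}$ \cite{ShSt}. The
latter paper also points out that some of the radial equations are of
one-particle type.

The case of ${\bf S}^{n}$ was settled by Shchepetilov in 2005 \cite{Sh}.
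There the Hamiltonian is written through invariant operators
$D_{0},\ldots,D_{3}$ on $\SO(n+1)/\SO(n-1)$. The main result lists all
common eigenfunctions of $D_{0}^{2},D_{1},D_{2}$, gives the radial
equation of each, and solves the Coulomb and oscillator problems for two
of the four series. The proof treats $n=2$, larger even $n$ and odd $n$
separately. It needs the weight structure and irreducibility of certain
modules, which come from A.I.~Molev's work on Yangians \cite{Mol} or,
alternatively, from an irreducibility theorem for enveloping algebras
and a study of a cubic algebra. The levels are found by passing to the
Heun equation, reducing it to the hypergeometric one and solving a
connection problem.

Explicit angular functions are also known in atomic physics. In 2002
X.-Y.~Gu, B.~Duan and Z.-Q.~Ma separated the rotations in the Euclidean
three-body problem by means of the highest vectors denoted below by
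$W^{\ell}X^{i}Y^{j}$ \cite{GDM}. The general theory of such polynomials
on Stiefel manifolds goes back at least to S.S.~Gelbart \cite{Gel}. In
2010 P.-F.~Loos and P.M.W.~Gill, following G.~Breit, used eight angular
factors for two electrons on a sphere \cite{LG}. These correspond to the
cases $\ell\leqslant1$ of theorem \ref{ThClass}; no classification is
proved there.

Here we reprove the main result of \cite{Sh}, stated as theorems
\ref{ThClass}--\ref{ThOsc}, using the vectors of \cite{GDM}. The new
steps are lemmas \ref{LemAction} and \ref{LemForms}. On these vectors
$D_{1}$ and $D_{2}$ become Gegenbauer operators on binary forms, and a
divisibility argument leaves only four common eigenvectors:
$1,X,Y,XY$. No commutation relations between the $D_{i}$ and no
irreducibility theorem for their action are needed. The radial problem
is solved by the classical method of \cite{Schr}, \cite{IH}.

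Sections \ref{SecOp} and \ref{SecHam} introduce the operators and derive
the Hamiltonian. Section \ref{SecAction} contains the classification and
section \ref{SecSpec} the energy levels. The textbook facts that we use
on representations and on self-adjointness are placed in appendices
\ref{AppRep} and \ref{AppDom}.

\section{Invariant differential operators on the space of two-frames}
\label{SecOp}

Let $n\geqslant2$, $G=\SO(n+1)$ and $K=\SO(n-1)$. Denote the columns of
$g\in G$ by $g_{1}=x,\,g_{2}=y,\,g_{3},\ldots,g_{n+1}$. Then $M=G/K$ is
the manifold of orthonormal pairs $(x,y)$ in $\mathbb{R}^{n+1}$. Let
$\mu$ be its invariant measure. Let $\Psi_{ik}$ be the left invariant
vector field on $G$ with $\Psi_{ik}g_{i}=-g_{k}$, $\Psi_{ik}g_{k}=g_{i}$,
which leaves the other columns fixed. The operators of \cite{Sh} are
$$
D_{0}=-\Psi_{12},\quad D_{1}=\sum_{k\geqslant3}\Psi_{1k}^{2},\quad
D_{2}=\sum_{k\geqslant3}\Psi_{2k}^{2},\quad
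D_{3}=-\frac12\sum_{k\geqslant3}(\Psi_{1k}\Psi_{2k}+\Psi_{2k}\Psi_{1k}).
$$
They act on functions on $M$ and commute with $G$. The field $D_{0}$
generates the $\mu$-preserving rotations of the frame
$$
x_{\varphi}=x\cos\varphi+y\sin\varphi,\qquad
y_{\varphi}=y\cos\varphi-x\sin\varphi.
$$
The $n-1$ fields $\cos\varphi\,\Psi_{2k}-\sin\varphi\,\Psi_{1k}$ fix
$x_{\varphi}$ and move $y_{\varphi}$ with unit speed along mutually
orthogonal great circles. Hence the sum of their squares,
\begin{equation}\label{L}
L(\varphi)=\sin^{2}\varphi\,D_{1}+\cos^{2}\varphi\,D_{2}
+\sin2\varphi\,D_{3},
\end{equation}
is the Laplacian in $y_{\varphi}$ on the unit sphere of
$x_{\varphi}^{\perp}$, with $x_{\varphi}$ held fixed. In particular,
$D_{1}$ is the Laplacian in $x$ on the unit sphere of $y^{\perp}$.

\section{Two-body Hamiltonian in polar coordinates}\label{SecHam}

Consider particles of masses $m_{1},m_{2}$ at a distance $R\theta$ on the
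sphere ${\bf S}^{n}$ of radius $R$. Their Hamiltonian is
$$
H=-\frac{\Delta_{1}}{2m_{1}R^{2}}-\frac{\Delta_{2}}{2m_{2}R^{2}}+V(\theta),
$$
where $\Delta_{1},\Delta_{2}$ are Laplacians on two copies of the unit
sphere. Put
$$
m=\frac{m_{1}m_{2}}{m_{1}+m_{2}},\qquad\alpha=\frac{m}{m_{1}},\qquad
\beta=\frac{m}{m_{2}}=1-\alpha,
$$
and place the particles at $Rx_{\alpha\theta}$ and $Rx_{-\beta\theta}$.
This identifies $(0,\pi)\times M$ with the set of pairs that are neither
coincident nor antipodal. The next formula is the expression for $H$
used in \cite{ShSt}, \cite{Sh}, where the variable is $r=\tan(\theta/2)$.

\begin{proposit}
The volume element is proportional to
$\sin^{n-1}\theta\,d\theta\,d\mu$, and
\begin{equation}\label{Ham}
2mR^{2}(H-V)=-\partial_{\theta}^{2}-(n-1)\cot\theta\,\partial_{\theta}
-\alpha\beta D_{0}^{2}
-\frac{\alpha L(-\beta\theta)+\beta L(\alpha\theta)}{\sin^{2}\theta}.
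\end{equation}
\end{proposit}
\begin{proof}
Use geodesic polar coordinates for each particle, centred at the other
one. The radial derivatives are $T_{1}=\partial_{\theta}+\beta D_{0}$,
which fixes the frame $(x_{-\beta\theta},y_{-\beta\theta})$, and
$T_{2}=\partial_{\theta}-\alpha D_{0}$, which fixes
$(x_{\alpha\theta},y_{\alpha\theta})$. This gives the volume element and
$$
\Delta_{1}=T_{1}^{2}+(n-1)\cot\theta\,T_{1}
+\frac{L(-\beta\theta)}{\sin^{2}\theta},\qquad
\Delta_{2}=T_{2}^{2}+(n-1)\cot\theta\,T_{2}
+\frac{L(\alpha\theta)}{\sin^{2}\theta}.
$$
The left side of (\ref{Ham}) is $-\alpha\Delta_{1}-\beta\Delta_{2}$. It
remains to note that $\alpha T_{1}+\beta T_{2}=\partial_{\theta}$ and
$\alpha T_{1}^{2}+\beta T_{2}^{2}=\partial_{\theta}^{2}+\alpha\beta D_{0}^{2}$.
\end{proof}

\section{Action of $D_{0},D_{1},D_{2},D_{3}$ on highest vectors}
\label{SecAction}

\subsection{Reduction to binary forms}

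Let $\e_{1},\ldots,\e_{n+1}$ be the standard basis, and extend the scalar
product bilinearly to $\mathbb{C}^{n+1}$. With $\xi=\e_{1}+\ii\e_{2}$ and,
for $n\geqslant3$, $\eta=\e_{3}+\ii\e_{4}$, define
$$
X=\langle\xi,x\rangle,\qquad Y=\langle\xi,y\rangle,\qquad
W=\begin{cases}X\langle\eta,y\rangle-Y\langle\eta,x\rangle,&n\geqslant3,\\
\det(\xi,x,y),&n=2.\end{cases}
$$
The function $W$ is bilinear and skew in $x,y$, so it is unchanged by
rotations of the frame. Below $P$ is a {\it form}, that is, a homogeneous
complex polynomial in $X,Y$. Its degree is $\nu$, and
$\ell\in\mathbb{Z}_{+}=\{0,1,\ldots\}$. Two conventions cover the low
dimensions:
\begin{itemize}
\item for $n=2$ only $\ell=0,1$ are allowed;
\item for $n=3$ there are two choices of $W$, the second with $\bar\eta$
in place of $\eta$.
\end{itemize}

\begin{Lem}[cf.\ \cite{GDM}]\label{LemHigh}
The function $W^{\ell}P$ is nonzero on $M$ if $P\ne0$. For every weight,
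the highest vectors of that weight in $\mathcal{L}^{2}(M,\mu)$ are
spanned by such functions.
\end{Lem}
\begin{proof}
On the circle of frames obtained by rotating $(\e_{1},\e_{3})$, we have
$(X,Y)=(\cos\varphi,-\sin\varphi)$ and $W$ is a nonzero constant. This
proves the first claim.

The functions $X,Y,W$ are images of the highest vectors $\xi$,
$\xi\wedge\eta$ or $\xi\wedge\bar\eta$ under $G$-equivariant maps. So
they and their products are highest vectors. For $n\geqslant3$ the weight
of $W^{\ell}P$ is $(\ell+\nu,\pm\ell,0,\ldots,0)$, with the minus sign
for the second choice of $W$. We obtain $\nu+1$ independent vectors of
this weight. For $n=2$ the functions $P+W\widetilde P$ with
$\deg P=\lambda_{1}=\deg\widetilde P+1$ have weight $\lambda_{1}$. The
summands have opposite parity under $(x,y)\mapsto(-x,-y)$, so we obtain
$2\lambda_{1}+1$ independent vectors. In both cases this exhausts the
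multiplicities (\ref{Mult}).
\end{proof}

Put
$$
h(d)=d(d+n-2),\qquad Q=X^{2}+Y^{2},\qquad\varkappa=2\ell+n-1>0.
$$

\begin{Lem}\label{LemAction}
One has $D_{k}(W^{\ell}P)=W^{\ell}\widehat D_{k}P$, where
\begin{align*}
\widehat D_{0}&=Y\partial_{X}-X\partial_{Y},&
\widehat D_{1}&=-Q\partial_{X}^{2}-\varkappa X\partial_{X}-h(\ell),\\
\widehat D_{3}&=Q\partial_{X}\partial_{Y}
+\frac{\varkappa}2(Y\partial_{X}+X\partial_{Y}),&
\widehat D_{2}&=-Q\partial_{Y}^{2}-\varkappa Y\partial_{Y}-h(\ell).
\end{align*}
\end{Lem}
\begin{proof}
The formula for $\widehat D_{0}$ follows from $D_{0}X=Y$, $D_{0}Y=-X$,
$D_{0}W=0$.

Fix $y$. On $y^{\perp}\cong\mathbb{R}^{n}$ the functions $X$ and $W$ are
linear in $x$. Their gradients are $\xi'=\xi-Yy$ and
$w=\langle\eta,y\rangle\xi-Y\eta$ (for $n=2$, $w=y\times\xi$), and
$$
\langle\xi',\xi'\rangle=-Y^{2},\qquad\langle\xi',w\rangle=0,\qquad
\ell(\ell-1)\langle w,w\rangle=0.
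$$
Thus the Euclidean Laplacian of $W^{\ell}X^{i}$ on $y^{\perp}$ is
$-i(i-1)Y^{2}W^{\ell}X^{i-2}$. On homogeneous functions of degree $d$ the
Laplacian of the unit sphere equals the Euclidean one minus $h(d)$. Hence
$$
D_{1}(W^{\ell}X^{i}Y^{j})
=-W^{\ell}\left(Y^{2}\partial_{X}^{2}+h(\ell+i)\right)X^{i}Y^{j}.
$$
Since $h(\ell+i)=h(\ell)+i(i-1)+\varkappa i$, this gives
$\widehat D_{1}$.

Apply the result to the frame $(y_{\varphi},x_{\varphi})$ in place of
$(x,y)$. This preserves $Q$ and changes only the sign of $W$. So
$L(\varphi)$ acts on $P$ as
$$
-Q\partial^{2}-\varkappa(Y\cos\varphi-X\sin\varphi)\partial-h(\ell),
\qquad\partial=\cos\varphi\,\partial_{Y}-\sin\varphi\,\partial_{X}.
$$
Comparison with (\ref{L}) gives $\widehat D_{2}$ and $\widehat D_{3}$.
\end{proof}

\subsection{Common eigenfunctions}

\begin{Lem}\label{LemForms}
Let $\varkappa>0$. If a nonzero form $P$ satisfies
\begin{equation}\label{System}
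QP_{XX}+\varkappa XP_{X}=c_{1}P,\qquad QP_{YY}+\varkappa YP_{Y}=c_{2}P
\end{equation}
with constants $c_{1},c_{2}$, then it is proportional to $1,X,Y$ or $XY$.
\end{Lem}
\begin{proof}
Suppose that $P=Q^{s}S$ with $s\geqslant1$ and $Q\nmid S$. Modulo $Q^{s}$
the first equation reads $2s(2s-2+\varkappa)X^{2}Q^{s-1}S\equiv0$. This
is impossible, because $X$ is coprime to $Q$. Therefore $Q\nmid P$.

Let $\Delta=\partial_{X}^{2}+\partial_{Y}^{2}$. The sum of the two
equations is $Q\Delta P=(c_{1}+c_{2}-\varkappa\nu)P$. As $Q\nmid P$, both
sides vanish, so $\Delta P=0$.

Applying $\Delta$ to the first equation now gives
$(4\nu-4+2\varkappa)P_{XX}=0$. The factor is positive unless $P$ is
constant. Thus $P_{XX}=0$ and $P_{YY}=0$. The first equation becomes
$\varkappa XP_{X}=c_{1}P$, so $P$ is a monomial, of degree at most one in
each variable.
\end{proof}

For $i,j\in\{0,1\}$ let $\E_{\ell ij}$ be the span of the $G$-translates
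of $W^{\ell}X^{i}Y^{j}$, with both choices of $W$ if $n=3$.

\begin{theore}\label{ThClass}
The joint eigenspaces of $D_{0}^{2},D_{1},D_{2}$ in
$\mathcal{L}^{2}(M,\mu)$ are exactly the spaces $\E_{\ell ij}$. The
operators act as follows.
$$
\begin{array}{c|ccc|c}
P=X^{i}Y^{j}&D_{0}^{2}&D_{1}&D_{2}&\widehat D_{3}P\\ \hline
1&0&-h(\ell)&-h(\ell)&0\\
Y&-1&-h(\ell)&-h(\ell+1)&\varkappa X/2\\
X&-1&-h(\ell+1)&-h(\ell)&\varkappa Y/2\\
XY&-4&-h(\ell+1)&-h(\ell+1)&(1+\varkappa/2)Q
\end{array}
$$
Both $D_{0}$ and $D_{3}$ vanish on $\E_{\ell00}$. The other spaces contain
no eigenfunction of $D_{3}$. With $\nu=i+j$, the $G$-module
$\E_{\ell ij}$ is
\begin{itemize}
\item $V_{(\ell+\nu)}$, of dimension $2(\ell+\nu)+1$, if $n=2$;
\item $V_{(\ell+\nu,\ell)}\oplus V_{(\ell+\nu,-\ell)}$ if $n=3$ and
$\ell>0$;
\item $V_{(\ell+\nu,\ell,0,\ldots,0)}$ otherwise.
\end{itemize}
\end{theore}
\begin{proof}
The table follows from lemma \ref{LemAction}. Since $h$ is strictly
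increasing on $\mathbb{Z}_{+}$, the three eigenvalues determine
$\ell,i,j$.

A joint eigenspace, understood in the sense of distributions, is closed
and $G$-invariant, so it is generated by its highest vectors. By lemmas
\ref{LemHigh}--\ref{LemForms} these are multiples of the functions
$W^{\ell}X^{i}Y^{j}$ in the table. For $n=2$ we apply lemma
\ref{LemForms} to each summand of $P+W\widetilde P$, as the operators do
not mix them. This identifies the eigenspaces, and their highest weights
were found in the proof of lemma \ref{LemHigh}.

An eigenspace of $D_{3}$ inside $\E_{\ell ij}$ is also $G$-invariant, so
it contains a highest vector $W^{\ell}X^{i}Y^{j}$. The last column allows
this only for $i=j=0$.
\end{proof}

\begin{Rem}
The rows of the table are the series 1--4 in propositions 3 and 5 of
\cite{Sh}, whose weight labels are $m_{k}=\ell+\nu$, $|m_{k-1}|=\ell$.
For $n=2$ the eight vectors in proposition 4 of \cite{Sh} correspond, in
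order, to $1,W,Y,X,XY,WY,WX,WXY$.
\end{Rem}

\section{Radial equations and explicit energy levels}\label{SecSpec}

Throughout this section $0\ne\psi\in\E_{\ell ij}$ and
$$
p=\ell+i,\qquad q=\ell+j,\qquad\nu=i+j.
$$
The masses are arbitrary if $\nu=0$ and equal otherwise.

\begin{theore}\label{ThRad}
For any central potential, the differential equation
$H(f(\theta)\psi)=Ef(\theta)\psi$ is equivalent to
\begin{equation}\label{Rad}
f''+(n-1)\cot\theta\,f'+\left(2mR^{2}(E-V)
-\frac{h(p)}{4\cos^{2}\frac{\theta}2}
-\frac{h(q)}{4\sin^{2}\frac{\theta}2}-\frac{\nu^{2}}4\right)f=0.
\end{equation}
\end{theore}
\begin{proof}
Insert the table into (\ref{Ham}). If $\nu=0$, then $D_{0}\psi=0$ and
$L(\varphi)\psi=-h(\ell)\psi$ for all $\varphi$. If $\alpha=\beta=1/2$,
the last numerator in (\ref{Ham}) is
$\sin^{2}\frac{\theta}2\,D_{1}+\cos^{2}\frac{\theta}2\,D_{2}$.
\end{proof}

In the variable $r=\tan(\theta/2)$ this is the equation of \cite{Sh},
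$$
f_{rr}+\frac{n-1+(3-n)r^{2}}{(1+r^{2})r}f_{r}+\frac8{(1+r^{2})^{2}}
\left(mR^{2}(E-V)-\frac a{r^{2}}-b-cr^{2}\right)f=0.
$$
All sixteen cases listed there are given by $a=h(q)/8$, $c=h(p)/8$,
$b=a+c+\nu^{2}/8$.

The explicit levels of \cite{Sh} belong to the case $a=c$. So from now on
$p=q$, that is, $\nu=0$ or $2$. The potential is one of
\begin{align*}
V_{c}&=-\frac{\gamma}R\cot\theta,&\theta&\in I=(0,\pi),&\gamma&>0,\\
V_{o}&=\frac12R^{2}\omega^{2}\tan^{2}\theta,&\theta&\in I=(0,\pi/2),&
\omega&>0,
\end{align*}
and $H$ is the self-adjoint operator described in appendix \ref{AppDom}.
Put
$$
\sigma=p+\frac{n-1}2>0,\qquad Z=mR\gamma,\qquad
\tau=\frac{1+\sqrt{1+4mR^{4}\omega^{2}}}2>1.
$$
Call $f$ {\it regular} if $f/\sin^{p}\theta$ (for $V_{c}$) or
$f/(\sin^{p}\theta\cos^{\tau}\theta)$ (for $V_{o}$) is smooth on the
closed interval $\bar I$. By proposition \ref{PrDom}, $f\psi$ is an
eigenfunction of $H$ exactly when $f$ is a nonzero regular solution of
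(\ref{Rad}), and for each $E$ such a solution is unique up to a factor.

The substitution $u=f\sin^{(n-1)/2}\theta$ turns (\ref{Rad}) into
\begin{equation}\label{Normal}
-u''+\left(\frac{\sigma(\sigma-1)}{\sin^{2}\theta}+2mR^{2}V\right)u
=\epsilon u,\qquad\epsilon=2mR^{2}E+\frac{(n-1)^{2}-\nu^{2}}4.
\end{equation}
We use the factorization argument of \cite{Schr}, \cite{IH} in the
following form.

\begin{Lem}\label{LemLadder}
Let $\phi_{k}$, $k\in\mathbb{Z}_{+}$, be positive smooth functions on $I$
that tend to zero at both ends, where $\zeta_{k}=\phi_{k}'/\phi_{k}$ has
poles. Let $\phi_{k+1}/\phi_{k}$ be smooth on $\bar I$ with simple zeros
at the ends. Suppose that real numbers $\epsilon_{k}\to+\infty$ and
functions $U_{k}$ satisfy
\begin{equation}\label{Riccati}
U_{k}=\zeta_{k}^{2}+\zeta_{k}'+\epsilon_{k},\qquad
U_{k+1}=\zeta_{k}^{2}-\zeta_{k}'+\epsilon_{k}.
\end{equation}
If $-u''+U_{0}u=\epsilon u$ has a nonzero solution in
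$\phi_{0}C^{\infty}(\bar I)$, then $\epsilon=\epsilon_{k}$ for some $k$.
\end{Lem}
\begin{proof}
Suppose that $\epsilon$ differs from every $\epsilon_{k}$. Let
$u=\phi_{k}v\ne0$, $v\in C^{\infty}(\bar I)$, solve
$-u''+U_{k}u=\epsilon u$. Then
\begin{equation}\label{veq}
v''+2\zeta_{k}v'+(\epsilon-\epsilon_{k})v=0.
\end{equation}
Multiplying by $\phi_{k}^{2}\bar v$ and integrating, we get
$(\epsilon-\epsilon_{k})\int_{I}|u|^{2}=\int_{I}|\phi_{k}v'|^{2}$. Hence
$\epsilon>\epsilon_{k}$ and
$\tilde u=\phi_{k}v'=(\partial_{\theta}-\zeta_{k})u\ne0$.

By (\ref{Riccati}), the two products of $-\partial_{\theta}-\zeta_{k}$
and $\partial_{\theta}-\zeta_{k}$ are
$-\partial_{\theta}^{2}+U_{k}-\epsilon_{k}$ and
$-\partial_{\theta}^{2}+U_{k+1}-\epsilon_{k}$. So
$-\tilde u''+U_{k+1}\tilde u=\epsilon\tilde u$. The poles of $\zeta_{k}$
in (\ref{veq}) force $v'=0$ at both ends, so
$\tilde u\in\phi_{k+1}C^{\infty}(\bar I)$. By induction
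$\epsilon>\epsilon_{k}$ for all $k$, a contradiction.
\end{proof}

Recall that for $k\in\mathbb{Z}_{+}$ and $C>0$ the hypergeometric series
$F(-k,B;C;z)$ is a polynomial with constant term $1$ that solves
\begin{equation}\label{Gauss}
z(1-z)v_{zz}+\left(C-(B-k+1)z\right)v_{z}+kBv=0.
\end{equation}

\subsection{Coulomb potential}

\begin{theore}\label{ThCoul}
For $V=V_{c}$ the eigenfunctions of $H$ of the form $f\psi$ are exactly
the nonzero multiples of $f_{k}\psi$, $k\in\mathbb{Z}_{+}$, with energies
$E_{k}$. Here, with $N=\sigma+k$,
\begin{align*}
E_{k}&=\frac{4N^{2}+\nu^{2}-(n-1)^{2}}{8mR^{2}}-\frac{m\gamma^{2}}{2N^{2}},\\
f_{k}&=\sin^{p}\theta\;e^{-(\ii k+Z/N)\theta}\,
F\left(-k,\sigma+\ii Z/N;2\sigma;1-e^{2\ii\theta}\right).
\end{align*}
\end{theore}
\begin{proof}
Take $\phi_{k}=e^{-Z\theta/N}\sin^{N}\theta$. Then
$\zeta_{k}=N\cot\theta-Z/N$, and (\ref{Riccati}) holds with
$$
U_{k}=\frac{N(N-1)}{\sin^{2}\theta}-2Z\cot\theta,\qquad
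\epsilon_{k}=N^{2}-\frac{Z^{2}}{N^{2}}.
$$
The potential in (\ref{Normal}) is $U_{0}$, and $f$ is regular iff
$u\in\phi_{0}C^{\infty}(\bar I)$. By lemma \ref{LemLadder} only the
energies $E_{k}$ can occur.

Conversely, let $\epsilon=\epsilon_{k}$, $B=\sigma+\ii Z/N$ and
$u=ve^{-(\ii k+Z/N)\theta}\sin^{\sigma}\theta$. Equation (\ref{Normal})
becomes
$$
v''+2(\sigma\cot\theta-\ii k-Z/N)v'+2kB(1-\ii\cot\theta)v=0.
$$
For $z=1-e^{2\ii\theta}$ we have
$\partial_{\theta}=-2\ii(1-z)\partial_{z}$ and $\cot\theta=\ii(z-2)/z$,
so this is (\ref{Gauss}) with $C=2\sigma$. Thus $f_{k}$ is a regular
solution.
\end{proof}

\subsection{Oscillator potential}

\begin{theore}\label{ThOsc}
For $V=V_{o}$ the same statement holds with
\begin{align*}
E_{k}&=\frac{4(\sigma+\tau+2k)^{2}+\nu^{2}-(n-1)^{2}}{8mR^{2}}
-\frac{R^{2}\omega^{2}}2,\\
f_{k}&=\sin^{p}\theta\,\cos^{\tau}\theta\;
F\left(-k,k+\sigma+\tau;\sigma+\tfrac12;\sin^{2}\theta\right).
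\end{align*}
\end{theore}
\begin{proof}
Take $\phi_{k}=\sin^{s}\theta\cos^{t}\theta$ with $s=\sigma+k$,
$t=\tau+k$. Then $\zeta_{k}=s\cot\theta-t\tan\theta$, and (\ref{Riccati})
holds with
$$
U_{k}=\frac{s(s-1)}{\sin^{2}\theta}+\frac{t(t-1)}{\cos^{2}\theta}
-\tau(\tau-1),\qquad\epsilon_{k}=(s+t)^{2}-\tau(\tau-1).
$$
Since $\tau(\tau-1)=mR^{4}\omega^{2}$, the potential in (\ref{Normal}) is
$U_{0}$. Lemma \ref{LemLadder} again leaves only the energies $E_{k}$.
For $\epsilon=\epsilon_{k}$ and $u=\phi_{0}v$, equation (\ref{Normal})
reads
$$
v''+2(\sigma\cot\theta-\tau\tan\theta)v'+4k(k+\sigma+\tau)v=0.
$$
In the variable $z=\sin^{2}\theta$ this is (\ref{Gauss}) with
$B=k+\sigma+\tau$ and $C=\sigma+\frac12$. Thus $f_{k}$ is a regular
solution.
\end{proof}

For both potentials the states $f_{k}\psi$, $\psi\in\E_{\ell ij}$, give
the level $E_{k}$ the multiplicity $\dim\E_{\ell ij}$, which is
determined by theorem \ref{ThClass}. This is the multiplicity within one
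series; different series may share a level.

\begin{Rem}
To recover the formulas of \cite{Sh}, use
$\sqrt{(n-2)^{2}+32a}=2\sigma-1$ and $b=2a+\nu^{2}/8$. The Coulomb index
there is our $k+1$. In the oscillator levels of the arXiv text, the
factor $\sqrt{1+1/(4R^{4}m^{2})}$ is a misprint for
$\sqrt{1+1/(4R^{4}m\omega^{2})}$.
\end{Rem}

\section{Conclusion}

In every dimension the separable states of \cite{Sh} are generated by
$W^{\ell}$, $W^{\ell}X$, $W^{\ell}Y$ and $W^{\ell}XY$. There are four
series because a common eigenvector must be both harmonic and a monomial
in $X,Y$. For the first and the last series the radial equation is a
one-particle equation with an energy shift, which accounts for the
explicit levels. As in \cite{Sh}, no explicit levels are obtained for the
other two series. The discussion in \cite{Sh} of when the Heun equation
reduces to the hypergeometric one is not needed for these results and is
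not reproduced.

\appendix
\numberwithin{equation}{section}
\numberwithin{proposit}{section}

\section{Representations of orthogonal groups}\label{AppRep}

The following classical facts can be found in \cite{Zh}. The irreducible
modules $V_{\lambda}$ of $\SO(d)$, $d=2k$ or $2k+1$, are labelled by
integer highest weights
$\lambda_{1}\geqslant\ldots\geqslant\lambda_{k-1}\geqslant|\lambda_{k}|$,
with $\lambda_{k}\geqslant0$ for odd $d$. For the standard choice of
positive roots, $\xi$ and $\xi\wedge\eta$ are highest vectors of weights
$(1,0,\ldots,0)$ and $(1,1,0,\ldots,0)$. For $d=4$, $\xi\wedge\bar\eta$
is a highest vector of weight $(1,-1)$.

By the Peter--Weyl theorem, every closed invariant subspace of
$\mathcal{L}^{2}(G/K,\mu)$ is a Hilbert sum of irreducible modules of
smooth functions. The multiplicity of $V_{\lambda}$ in the whole space is
the dimension of the space $V_{\lambda}^{K}$ of $K$-fixed vectors.

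The branching rule says that the restriction of $V_{\lambda}$ to
$\SO(d-1)$ is the sum, without repetitions, of the $V_{\lambda'}$ with
$\lambda_{1}\geqslant\lambda_{1}'\geqslant\lambda_{2}\geqslant
\lambda_{2}'\geqslant\ldots$ The chain ends with
$\lambda_{k}\geqslant|\lambda_{k}'|$ for odd $d$ and with
$\lambda_{k-1}'\geqslant|\lambda_{k}|$ for even $d$.

For $n\geqslant3$ apply this rule twice, as is also done in \cite{Sh}. An
$\SO(n)$-module $V_{\lambda'}$ has nonzero $K$-fixed vectors iff
$\lambda'=(\lambda_{1}',0,\ldots,0)$, and then they form a line. Such a
module occurs in $V_{\lambda}$ iff
$\lambda_{1}\geqslant\lambda_{1}'\geqslant|\lambda_{2}|$ and all further
entries of $\lambda$ vanish. For $n=2$ the group $K$ is trivial. Thus
\begin{equation}\label{Mult}
\dim V_{\lambda}^{K}=\begin{cases}
2\lambda_{1}+1,&n=2,\\
\lambda_{1}-|\lambda_{2}|+1,&n\geqslant3,\
\lambda=(\lambda_{1},\lambda_{2},0,\ldots,0),\\
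0&\text{otherwise.}\end{cases}
\end{equation}

\section{Self-adjointness and boundary behaviour}\label{AppDom}

Let $\Omega={\bf S}^{n}\times{\bf S}^{n}$ for $V_{c}$, and let $\Omega$ be
its subset $\theta<\pi/2$ for $V_{o}$. The operator $H$ is defined by
closing its quadratic form on $C_{c}^{\infty}(\Omega)$. For
$V_{o}\geqslant0$ this is the Friedrichs extension. For $V_{c}$,
integration by parts in $\theta$ gives
$$
(n-1)\left|\int_{\Omega}\cot\theta\,|\Phi|^{2}\right|
=\left|\int_{\Omega}\partial_{\theta}|\Phi|^{2}\right|
\leqslant\mathrm{const}\,\|\Phi\|\,\|\nabla\Phi\|.
$$
So the potential has arbitrarily small form bound relative to the kinetic
energy. By the KLMN theorem \cite[theorem X.17]{RS}, their sum is a
closed semibounded form on the Sobolev space $W^{1,2}(\Omega)$. These are
the realizations of $H$ used in \cite{Sh}. In both cases an eigenfunction
is a nonzero element of the form domain that solves $H\Phi=E\Phi$ weakly
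in $\Omega$.

\begin{proposit}\label{PrDom}
In the setting of section \ref{SecSpec}, with $p=q$, the product $f\psi$
is an eigenfunction of $H$ iff $f$ is a nonzero regular solution of
{\rm(\ref{Rad})}. For given $E$ such a solution is unique up to a factor.
\end{proposit}
\begin{proof}
The ends of $I$ are regular singular points of (\ref{Rad}). The exponents
are $p\geqslant2-n-p$ at $0$ and $\pi$, and $\tau>1-\tau$ at $\pi/2$. Let
$\delta$ be the distance to an end. By the Frobenius method, the
solutions equal to $\delta^{p}$, respectively $\delta^{\tau}$, times a
smooth function form a line. This gives uniqueness. For every other
solution $|f'|$ has exact order $\delta^{1-n-p}$, respectively
$\delta^{-\tau}$; this includes the logarithmic case $n=2$, $p=0$. Then
$\int_{I}|f'|^{2}\sin^{n-1}\theta\,d\theta=\infty$, so
$f\psi\notin W^{1,2}(\Omega)$. With theorem \ref{ThRad} this proves
necessity.

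Conversely, let $f$ be a regular solution and $\Phi=f\psi$. The polar
coordinates of section \ref{SecHam} give
$$
|\nabla\Phi|\leqslant\mathrm{const}
\left(|f'|\,|\psi|+|f|\,|d\psi|/\sin\theta\right).
$$
If $p\geqslant1$, then $f/\sin\theta$ is bounded; if $p=0$, then $\psi$
is constant. So $\Phi$ and $\nabla\Phi$ are bounded. Integrate by parts
against a test function outside the tubes $\sin\theta<\delta$. The
boundary terms are $O(\delta^{n-1})$ and vanish as $\delta\to0$. Hence
$\Phi\in W^{1,2}(\Omega)$, and $H\Phi=E\Phi$ weakly. For $V_{o}$, cutting
$\Phi$ off at distance $\delta$ from $\theta=\pi/2$ makes an error
$O(\delta^{2\tau-1})$ in the squared form norm. So $\Phi$ belongs to the
form domain in this case too.
\end{proof}

\end{document}
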